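\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{result*}{Main Result}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\upay}{\overline{\mathsf{pay}}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\res}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rout}{r^{\mathrm{out}}}

\title{An Optimal Algorithm for Approximating Reserve Prices\\ in Multi-Unit VCG Auctions}
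\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing one reserve price per buyer so as to maximize the revenue of $k$-unit \emph{eager} VCG auctions on a given dataset of bids.

\smallskip
Roughgarden and Wang (2016) gave a $1/2$-approximation and proved that beating $884/885$ is NP-hard. Derakhshan, Pennock, and Slivkins (2020) improved the factor to $0.63$. The best factor achievable in polynomial time has remained open, even for a single unit.

\smallskip
We show that this factor is the integrality gap $\alpha^\star$ of a natural semidefinite program. For every $\eps>0$ there is a polynomial-time $(\alpha^\star-\eps)$-approximation, with $k$ part of the input, and achieving $\alpha^\star+\eps$ is Unique-Games-hard. We do not find a closed form for $\alpha^\star$, but we prove that $0.65\le\alpha^\star\le 3/4$. The lower bound comes from a simple LP rounding whose guarantee exceeds $0.68$ for large $k$.
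\end{abstract}

\section{Introduction}
Personalized reserve prices are a standard way to raise the revenue of the Vickrey-Clarke-Groves (VCG) mechanism while keeping it simple~\cite{HR09}. When buyers' values are correlated, their reserves cannot be chosen one at a time. A high reserve extracts more from a buyer who wins, but it may also remove a bid that would have set the price for everyone else. This tension has motivated a line of work on computing approximately optimal reserves from data~\cite{PPV16,RW16,DGP19,DPS20}.

\subsection{Our Scope and Main Result}
We study \emph{eager} VCG auctions with $k$ identical units and unit-demand buyers. Bids below their reserves are discarded, and the $k$ highest remaining bids win. A winner is charged the larger of her own reserve and the highest remaining bid that loses. Given the bids from a set of auctions, we look for the reserves that maximize total revenue.

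Roughgarden and Wang~\cite{RW16} gave a greedy $1/2$-approximation and showed that it is NP-hard to beat $884/885$. Derakhshan, Golrezaei, and Paes Leme~\cite{DGP19} reached $0.684$ for $k=1$. Derakhshan, Pennock, and Slivkins~\cite{DPS20} reached $0.63$ for all $k$. To our knowledge these are the best known bounds, which leaves the following question.
\begin{quotation}
{\it What is the best approximation factor achievable in polynomial time?}
\end{quotation}
We answer it in terms of the basic semidefinite program (SDP) defined in Section~\ref{sec:pre}. Let $\alpha_k$ be its integrality gap for $k$ units, and let $\alpha^\star=\inf_k\alpha_k$.

\begin{tcolorbox}[colback=black!10,boxrule=0pt,arc=0pt]
\begin{result*}[Formalized in Theorems~\ref{thm:main}--\ref{thm:lp}]
For every $\eps>0$, there is a randomized polynomial-time $(\alpha^\star-\eps)$-approximation for personalized reserve prices in eager VCG auctions with any number of units. Under the Unique Games Conjecture, achieving $\alpha^\star+\eps$ is NP-hard. For each fixed $k$, both statements hold with $\alpha_k$ in place of $\alpha^\star$. Moreover,
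\[0.65\le\alpha^\star\le 3/4\qquad\text{and}\qquad \alpha_k\ge 0.682\,(1-1/k).\]
\end{result*}
\end{tcolorbox}

A proof of the Unique Games Conjecture~\cite{Khot02} was recently announced~\cite{UG26}. Granting it, our hardness result is plain NP-hardness.

The optimal algorithm is of theoretical interest only. Its exponent depends on $\eps$, and it uses finite tables, depending only on $\eps$, which we show to exist by compactness. In contrast, the numerical lower bounds are attained by explicit LP roundings. For $k=1$ our algorithm is optimal, but we prove no numerical guarantee beyond the $0.684$ of~\cite{DGP19}.

\subsection{Our Techniques}
For constraint satisfaction problems with bounded arity and a bounded alphabet, Raghavendra~\cite{Rag08} converts SDP gaps into hardness, and Raghavendra and Steurer~\cite{RS09} give a matching rounding. The hardness result applies to our problem directly. The rounding does not, for two reasons.

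The first is that there are unboundedly many prices. The rounding of~\cite{RS09} merges variables with similar SDP vectors, and merging buyers who bid at different scales does not produce an auction. We instead reduce each buyer to a short list of prices and cut the price axis into blocks. We then show that one \emph{rounding scheme} attains the integrality gap simultaneously on a large family of \emph{tests}. A Ramsey-type theorem makes the scheme depend only on the order of the blocks. A representation theorem for random arrays then lets us run it with a few shared random numbers per buyer.

The second is that an auction may have unboundedly many relevant bidders. Sampling a few of them is not enough, since one discarded bid can destroy the price of all $k$ units. We therefore add noisy copies of the sampled bidders, which we call \emph{probes}. By reverse hypercontractivity, if all probes clear their reserves, then almost every buyer in the dataset has a correspondingly low reserve. The algorithm can then cheaply impose this bound on \emph{every} buyer.

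Our explicit algorithm mostly gives all buyers the same quantile of their fractional reserves, and then resets a random share of them to zero. We draw this share so that the chance of losing the price is bounded by a \emph{linear} function of the number of discarded bids, which the LP controls.

\subsection{Further Related Work}
Splitting the revenue at the $(k+1)$-th highest bid is due to~\cite{RW16}, and the analysis by price levels is due to~\cite{DGP19,DPS20}. Projecting and discretizing SDP vectors, and repairing the local distributions afterwards, follows~\cite{Rag08,RS09}. Our schemes play a role similar to the approximate polymorphisms of~\cite{BR15}, and our use of Ramsey theory resembles its use for local algorithms~\cite{NS95}. Tests that query many noisy copies of one point appear in~\cite{BK09}. The bound of $3/4$ combines such a test with pairwise independence, in the spirit of~\cite{AM09}.

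\section{Preliminaries and Problem Statement}\label{sec:pre}
We are given $k$, a set $\A$ of auctions, a set $\B$ of buyers, and bids $\beta_{a,b}\ge0$. The \emph{bidders} of $a$ are the buyers with positive bids in $a$. We write $\Rev_a(r)$ for the revenue of $a$ under reserves $r$, and $\opt$ for the maximum of $\Rev(r)=\sum_a\Rev_a(r)$. This maximum is attained with reserves in the set $\res$ of positive bids.

Fix an auction $a$ and a \emph{level} $\tau>0$, and let $\B_{a,\tau}=\{b:\beta_{a,b}\ge\tau\}$. A buyer \emph{clears} if $r_b\le\beta_{a,b}$ and \emph{fails} otherwise. She \emph{covers} $\tau$ if $\tau\le r_b\le\beta_{a,b}$. Let $Q_\tau$ count the members of $\B_{a,\tau}$ who clear, and let $P_\tau$ count those who cover $\tau$. If $Q_\tau>k$, all $k$ winners pay at least $\tau$. Otherwise exactly $P_\tau$ of them do. Hence
\begin{equation}\label{eq:W}
\Rev_a(r)=\int_0^\infty W_\tau\,d\tau,\qquad W_\tau=\max\big(k\cdot\one[Q_\tau>k],\ \min(P_\tau,k)\big).
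\end{equation}
In particular, lowering a bid never increases revenue.

Let $h_a$ be the $(k+1)$-th highest bid of $a$, or $0$ if there is none. For $\tau\le h_a$ let $D_\tau=|\B_{a,\tau}|-k-1$. Then $Q_\tau>k$ iff at most $D_\tau$ members of $\B_{a,\tau}$ fail. For $\tau>h_a$ we always have $W_\tau=P_\tau$. Therefore $\Rev(r)=\sum_a\Low_a(r)+\sum_bu_b(r_b)$, where
\[\Low_a(r)=\int_0^{h_a}W_\tau\,d\tau,\qquad u_{a,b}(x)=(x-h_a)^+\one[x\le\beta_{a,b}],\qquad u_b=\sum_au_{a,b}.\]
Let $u_b^*=\max_xu_b(x)$. Considering the maximizers of the $u_b$, and the all-zero reserves, gives
\begin{equation}\label{eq:two}
\textstyle\sum_bu_b^*\le\opt\qquad\text{and}\qquad\sum_akh_a\le\opt.
\end{equation}

\begin{definition}[Basic SDP]
A solution consists of a finite set of prices, a unit vector $v_0$, and a vector $v_{b,x}$ for each buyer $b$ and price $x$, with $\sum_xv_{b,x}=v_0$. It also specifies, for each auction $a$, a distribution $\mu_a$ on the reserves of its bidders, such that
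\[\langle v_{b,x},v_{b',x'}\rangle=\Pr\nolimits_{\mu_a}[r_b=x,\ r_{b'}=x']\]
for all bidders $b,b'$ of $a$. Its value is $\sum_a\E_{\mu_a}\Rev_a(r)$. We let $\alpha_k$ be the infimum of $\opt$ divided by this value, over all $k$-unit datasets and all solutions.
\end{definition}
Putting weights on auctions does not change $\alpha_k$, since weights can be approximated by repetition. As usual, we ignore numerical precision in solving SDPs and sampling real random variables.

\section{The Algorithm}\label{sec:alg}
We describe the relaxation in Section~\ref{sec:sdp}, re-encode its solution in Section~\ref{sec:space}, and round it in Section~\ref{sec:round}. Throughout, $1/\eps\ge100$ is an integer and $O(\cdot)$ hides absolute constants. We use the following constants, all of which depend only on $\eps$:
\begin{gather*}
L=4/\eps^3,\qquad \Gamma=(L+1)\big(\lceil\log_{1+\eps}(1/\eps)\rceil+3\big),\\
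K_1=2/\eps^2,\qquad s_j=(\Gamma K_j/\eps)^{10},\qquad K_{j+1}=s_j^2,\qquad k_0=K_{\Gamma^2+1},\\
\eta=\frac{\eps}{2Lk_0},\qquad M=\frac1\eps\Big\lceil2+\log_{1+\eps}\frac1{\eps\eta}\Big\rceil,\qquad\delta=\frac{\eps^2}{\Gamma k_0}.
\end{gather*}
Two further constants, $s'$ and then $d$, are chosen in Section~\ref{sec:test}.

\subsection{The Semidefinite Program}\label{sec:sdp}
We first simplify the dataset. The following lemma is proved in Section~\ref{sec:omitted}.
\begin{lemma}\label{lem:pre}
By lowering bids, at the cost of a factor $1-O(\eps)$ in $\opt$, we can ensure that every positive bid is a power of $1+\eps$, that every auction $a$ has at most $2k/\eps^2$ bidders, and that each of them bids at least $\eps h_a$.
\end{lemma}
From now on we work with the simplified dataset. The basic SDP has exponential size when $k$ is large, so we replace $\mu_a$ by local distributions in the style of Sherali and Adams~\cite{SA90}.

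For each auction $a$ and each set $S$ of at most $\Gamma k_0+1$ of its bidders, we have a distribution on pairs $(\pi,r_S)$. Here $r_S\in\res^S$, and $\pi\in\res\cup\{0\}$ satisfies $\pi\le h_a$ and stands for the VCG price. The distributions of one auction must agree under restriction. Their pairwise marginals must be given by vectors $v_{b,x}$, as in the basic SDP. For each $|S|\le\Gamma k_0$, each outcome $\omega=(\pi,r_S)$, and each $\tau\in\res$, we require
\begin{align}
\textstyle\sum_{b\in\B_{a,\tau}}\Pr[\omega,\ b\text{ fails}]&\le D_\tau\Pr[\omega]&&\text{if }\pi\ge\tau,\label{eq:c1}\\
\textstyle\sum_{b\in\B_{a,\tau}}\Pr[\omega,\ b\text{ covers }\tau]&\le k\Pr[\omega]&&\text{if }\pi<\tau.\label{eq:c2}
\end{align}
These constraints then hold for all $\tau>0$. We maximize $\sum_a\int_0^\infty V_{a,\tau}\,d\tau$, where
\[V_{a,\tau}=k\Pr[\pi\ge\tau]+\textstyle\sum_b\Pr[\pi<\tau,\ b\text{ covers }\tau].\]
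The program has polynomial size, and by~\eqref{eq:W} its optimum is at least $\opt$. By~\eqref{eq:c2}, $V_{a,\tau}\le k$.

\subsection{An Alternative Solution Space}\label{sec:space}
Our next goal is to describe each buyer by a bounded amount of information.

\paragraph{Lists.} Using private randomness, couple the random reserve $r_b$ of the SDP with its quantile, which is uniform on $(0,1]$. The \emph{label} $\ell_b\in[L]$ is $L$ times this quantile, rounded up. Let $\rho_{b,1}=\min\res$. For $j\ge2$, let $\rho_{b,j}$ maximize $u_b$ among the values that $r_b$ takes when $\ell_b=j-1$. We call $\rho_{b,1}\le\dots\le\rho_{b,L}$ the \emph{list} of $b$, and write $\rho_b=\rho_{b,\ell_b}$. By construction,
\begin{equation}\label{eq:list}
\rho_b\le r_b,\qquad\Pr[\rho_b<\tau\le r_b]\le2/L\ \text{ for all }\tau,\qquad\E u_b(\rho_b)\ge\E u_b(r_b)-u_b^*/L.
\end{equation}

\paragraph{Blocks.} Choose $e_0\in[M]$ uniformly at random. We identify the price $(1+\eps)^{e_0+M\sigma+i}$, for $\sigma\in\mathbb Z$ and $i\in[M]$, with the pair $(\sigma,i)$, and call $\sigma$ its \emph{block}. More generally, a \emph{symbolic price} is a pair in $\mathbb Q\times[M]$. Symbolic prices are ordered lexicographically, and $0$ lies below all of them. A list may be any nondecreasing sequence of $L$ symbolic prices, and its \emph{support} is its set of blocks. Two lists have the same \emph{shape} if they differ by an order-preserving renaming of blocks. There are finitely many shapes.

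\paragraph{Frames.} Fix $\chi:[L]\to\mathbb R^{L-1}$ with mean zero and identity covariance under the uniform distribution. Thus $1+\chi(x)^\top\chi(y)=L\cdot\one[x=y]$. A \emph{frame} is a $d\times(L-1)$ matrix with orthonormal columns. A distribution on labels $(\ell_1,\dots,\ell_N)$ \emph{fits} frames $U_1,\dots,U_N$ if its marginals are uniform and $\E\chi(\ell_i)\chi(\ell_j)^\top=U_i^\top U_j$ for all $i,j$.

Fix a finite $1/d$-dense set $\Omega$ of frames. A \emph{noisy frame} of a $d\times(L-1)$ matrix $G$ is the member of $\Omega$ nearest to $(\sqrt{1-\eps}\,G+\sqrt\eps\,G')/\sqrt d$, where $G'$ is a fresh standard Gaussian matrix. A \emph{type} is a pair consisting of a list and a frame in $\Omega$.

\begin{definition}[Policies and schemes]
A \emph{policy} $F$ assigns to each type $\theta$ a nondecreasing function $F_\theta:\mathbb Q\times\{0,\dots,M\}\to[0,1]$. We read it as the distribution function of a reserve, with $(\sigma,0)$ marking the start of block $\sigma$. Under pointwise convergence, the policies form a compact metrizable space.

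Let $\xi_I$, for finite $I\subset\mathbb Q$, be independent and uniform on $[0,1]$. A \emph{scheme} is a random policy of the following form. For a type $\theta$ with support $J$, $F_\theta$ is a distribution on $\{0\}\cup(J\times[M])$. It is a fixed measurable function of the shape, the frame, and $(\xi_I)_{I\subseteq J}$, where blocks are referred to only by their ranks in $J$.
\end{definition}

We evaluate schemes on sequences of auctions built from finitely many types. Fix a sequence of positive integers $(k_t)$.

\begin{definition}[Tests]
A \emph{test} $T$ consists of a block $\sigma$, finitely many \emph{base bidders}, and a distribution $\mu$ on their labels that fits their frames. Each base bidder has a type, a symbolic bid of at least $(\sigma,1)$, and a multiplicity for every large $t$. The multiplicities sum to $O(k_t)$, and those of the bids above block $\sigma$ sum to $o(k_t)$.

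\emph{Stage $t$} is the $k_t$-unit auction in which each base bidder is copied according to her multiplicity. Its \emph{local revenue} is $\frac1{k_t}\int_0^{(1+\eps)^M}W_\tau\,d\tau$, under the following conventions. The price $(\sigma,i)$ is worth $(1+\eps)^i$. A bid above block $\sigma$ exceeds every level. Clearing is decided by the symbolic order. A reserve outside block $\sigma$ covers no level.

Let $\val(T)$ be the $\liminf$ of the expected local revenue when labels are drawn from $\mu$ and each copy uses the list entry given by her base bidder's label. Let $\pay_{T,t}(F)$ be the expected local revenue when all copies draw their reserves independently from $F$. Finally, let
\[\upay_T(F)=\limsup_{t\to\infty,\ F'\to F}\pay_{T,t}(F'),\]
where $F'=F$ is allowed. This is a bounded upper semicontinuous function of $F$.
\end{definition}

The next lemma is the only place where the integrality gap enters. We prove it in Section~\ref{sec:scheme}.
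\begin{lemma}\label{lem:scheme}
Fix any $\eps,L,M,d,\Omega$ and any sequence $(k_t)$, and let $\alpha=\inf_t\alpha_{k_t}$. There is a scheme $F$ such that $\E\upay_T(F)\ge\alpha\cdot\val(T)$ for every test $T$.
\end{lemma}

\subsection{The Rounding Procedure}\label{sec:round}
If $k\le k_0$, we use the scheme of Lemma~\ref{lem:scheme} for $k_t=k$, so that $\alpha=\alpha_k$. Otherwise we use the scheme for $k_t=t!$, so that $\alpha\ge\alpha^\star$. We first define \emph{ideal reserves} $r^\circ$ and a \emph{cap} $c^\circ$.
\begin{enumerate}
\item Let $\bar\chi_b(x)=\E[\chi(\ell_b)\mid r_b=x]$. Define a matrix $\Sigma$ by $\Sigma_{bb}=I$ and
\[\textstyle\Sigma_{bb'}=\sum_{x,x'}\langle v_{b,x},v_{b',x'}\rangle\,\bar\chi_b(x)\bar\chi_{b'}(x')^\top\qquad(b\ne b').\]
This is a Gram matrix plus the diagonal terms $\E\operatorname{Cov}(\chi(\ell_b)\mid r_b)$, so it is positive semidefinite. For bidders of a common auction, $\Sigma_{bb'}=\E\chi(\ell_b)\chi(\ell_{b'})^\top$.
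\item Draw $d\times(L-1)$ matrices $G_b$ such that the rows of $(G_b)_{b\in\B}$ are independent centered Gaussians with covariance $\Sigma$. Let the type $\theta_b$ consist of the list of $b$ and a noisy frame of $G_b$.
\item Draw $\xi_I$ for each subset $I$ of each buyer's support. Then draw $r_b^\circ$ from $F_{\theta_b}$, independently across buyers.
\item Call $c\in[L]$ \emph{safe} if the following holds for every shape. Given $\xi_\emptyset$, a buyer with this shape and with a noisy frame of a standard Gaussian matrix draws a reserve above her $c$-th list entry with probability at most $\delta$. Let $c^\circ$ be the least safe $c$, or $\infty$ if there is none.
\end{enumerate}
For each shape and frame, $r_b^\circ$ and $c^\circ$ are finite-valued measurable functions of boundedly many uniform variables. So there are finite tables, reading boundedly many leading bits of these variables, whose outputs $\tilde r_b$ and $\tilde c$ satisfy $\Pr[\tilde r_b\ne r_b^\circ]\le\delta$ and $\Pr[\tilde c\ne c^\circ]\le\delta$. The algorithm uses these tables in Steps 3 and 4, and ends as follows.
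\begin{enumerate}\setcounter{enumi}{4}
\item Let $r_b'=\min(\tilde r_b,\rho_{b,\tilde c})$, where $\rho_{b,\infty}=\infty$.
\item Independently for each buyer, output $\rout_b=0$ with probability $\sqrt\eps$, and $\rout_b=r_b'$ otherwise.
\end{enumerate}
By the definition of the cap,
\begin{equation}\label{eq:change}
\Pr[r_b'\ne r_b^\circ]\le3\delta\quad\text{for every buyer }b.
\end{equation}

\section{Approximation Factor}
We now prove the main theorem, assuming one lemma about a single auction. Let
\[V_a=\int_0^{h_a}V_{a,\tau}\,d\tau+\sum_b\E u_{a,b}(\rho_b)\qquad\text{and}\qquad R_a=\E\Low_a(\rout)+\sum_b\E u_{a,b}(r_b^\circ),\]
where the shift $e_0$ is held fixed. By~\eqref{eq:two}, \eqref{eq:list} and~\eqref{eq:change},
\begin{equation}\label{eq:sum}
\sum_aV_a\ge(1-1/L)\opt\qquad\text{and}\qquad\E\Rev(\rout)\ge\sum_aR_a-(3\delta+\sqrt\eps)\opt.
\end{equation}

A bidder of $a$ is \emph{far} if she clears some entry of her list that lies in a higher block than $h_a$. An auction is \emph{good} if $h_a>0$, all powers of $1+\eps$ in $[\eps h_a,h_a/\eta]$ lie in one block, and it has fewer than $k/k_0$ far bidders. Otherwise it is \emph{bad}.

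\begin{lemma}\label{lem:bad}
In expectation over $e_0$, we have $\sum_{a\text{ bad}}kh_a\le2\eps\,\opt$.
\end{lemma}
\begin{proof}
The block condition fails with probability at most $\eps$, which contributes at most $\eps\,\opt$ by~\eqref{eq:two}. If it holds, each far bidder $b$ clears some $\rho_{b,j}>h_a/\eta$, so $h_a\le2\eta\,u_{a,b}(\rho_{b,j})$. The remaining bad auctions therefore contribute at most $2\eta k_0\sum_{b,j}u_b(\rho_{b,j})\le2\eta k_0L\cdot\opt=\eps\,\opt$.
\end{proof}

\begin{lemma}\label{lem:single}
For every auction $a$ and bidder $b$, we have $\E u_{a,b}(r_b^\circ)\ge\alpha\E u_{a,b}(\rho_b)-h_a$.
\end{lemma}
\begin{proof}
Take a block $\sigma$ of the support of $b$ with $(\sigma,1)\le\beta_{a,b}$. Consider the test at $\sigma$ with one base bidder of type $\theta_b$, bid $\min(\beta_{a,b},(\sigma,M))$, and multiplicity $k_t$. In this test $W_\tau=P_\tau$. Applying Lemma~\ref{lem:scheme}, rescaling, and summing over $\sigma$ gives
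\[\E\big[r_b^\circ\one[r_b^\circ\le\beta_{a,b}]\big]\ge\alpha\E\big[\rho_b\one[\rho_b\le\beta_{a,b}]\big].\]
The claim follows since $x-h_a\le(x-h_a)^+\le x$.
\end{proof}

Most of the work lies in the next lemma, whose proof takes up Section~\ref{sec:good}.
\begin{lemma}\label{lem:good}
Every good auction satisfies $R_a\ge(\alpha-O(\eps))V_a-O(\sqrt\eps)\,kh_a$.
\end{lemma}

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomized algorithm, with running time polynomial in the input size, whose reserves have expected revenue at least $(\alpha^\star-\eps)\opt$ for every $k$. For each fixed $k$, the same holds with $\alpha_k$ in place of $\alpha^\star$.
\end{theorem}
\begin{proof}
In any auction, at most $k$ bidders have $u_{a,b}\not\equiv0$. So Lemma~\ref{lem:single} and $V_{a,\tau}\le k$ give $R_a\ge\alpha V_a-2kh_a$. Use this bound for bad auctions and Lemma~\ref{lem:good} for good ones. By~\eqref{eq:two}, \eqref{eq:sum} and Lemma~\ref{lem:bad}, the expected revenue is at least $(\alpha-O(\sqrt\eps))\opt$. It remains to rescale $\eps$, and to note that any fixed $k$ is at most $k_0$ once $\eps$ is small enough.
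\end{proof}

\section{Proof of Lemma~\ref{lem:good}}\label{sec:good}
Fix a good auction $a$ and drop it from the notation where possible. Let $\sigma$ be the block of $h$, and rescale money so that $(\sigma,i)$ is worth $(1+\eps)^i$. We build a random test that imitates $a$. We then bound its value from below by the SDP, and its payoff from above by the revenue of the algorithm.

\subsection{The Test}\label{sec:test}
Divide the bidders into \emph{groups} according to three pieces of information: the number $c\in[L]$ of list entries that they clear; their bid, with all bids above $h$ counted as one value; and whether they are far. Group $g$ has $n_g\ge1$ members, each of whom clears $c_g$ entries.

Consider the numbers $1$, $k$, all $n_g$, and all values of $D_\tau+1$ for $\tau\le h$. By Lemma~\ref{lem:pre} there are at most $\Gamma$ of them. Hence, for some $j\le\Gamma^2$, no ratio of two of them lies in $(K_j,K_{j+1}]$. Put $K=K_j$ and $s=s_j$. Being within a factor $K$ is then an equivalence relation on these numbers, and different \emph{classes} are more than a factor $s^2$ apart.

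Number the classes $0,\dots,H$ in increasing order. The class of a group is that of $n_g$, and the class of a level is that of $D_\tau+1$. Class $0$ contains $1$. Class $H$ contains $k$, since all the numbers are at most $Kk$. If $k>k_0$, then $H\ge1$; we call this the \emph{large case}. In the \emph{small case} $k\le k_0$, we instead put everything in one class and set $H=0$. The groups of class $H$ and their members are called \emph{top}. Since $a$ is good, no top bidder is far in either case.

If a bidder who is not far bids above block $\sigma$, we \emph{truncate} her bid to $(\sigma,M)$. This does not change which list entries she clears. Let $\Lambda_0=1$, and let $\Lambda_x=\lfloor(k_t/k)^{x/H}\rfloor$ for $0<x\le H$. The test has block $\sigma$ and four kinds of base bidders.
\begin{enumerate}
\item Each member $b$ of a class-$0$ group appears with type $\theta_b$, her truncated bid, and multiplicity $1$.
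\item From each group $g$ of class $i\ge1$, we draw $s$ independent uniform \emph{samples}. A sample $b$ has the list and truncated bid of $b$, a fresh noisy frame of $G_b$, and multiplicity $\lfloor(1-\eps)\Lambda_in_g/s\rfloor$.
\item For each group $g$ of class $i\ge1$ whose bids are at least $h$, and for each shape, we add $s'$ \emph{probes} of that shape. Each probe has its own unused blocks above $\sigma$ and bids her $c_g$-th list entry. She has a fresh noisy frame of $G_b$, where $b$ is the first sample of $g$. Her multiplicity is $\Lambda_{i-1/2}$.
\item In the large case, we add one \emph{dummy} for each bid value that is at most $h$. Her list lies in an unused block below $\sigma$. She has a fresh noisy frame of $G_b$ for some fixed sample $b$.
\end{enumerate}
Here $s'$ is given by Fact~\ref{fact:probe} with $\gamma=\eps/\Gamma$. The number of base bidders is then bounded in terms of $\eps$, and we take $d$ large enough for Fact~\ref{fact:fit} to apply to this number.

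We still have to choose the multiplicities of the dummies. Let $D'_\tau$ be the analogue of $D_\tau$ at stage $t$.
\begin{claim}\label{claim:D}
The dummies can be given multiplicities so that the following holds for large $t$. At a level of class $0$, we have $D'_\tau=D_\tau$. At a level of class $i\ge1$, the ratio $D'_\tau/\Lambda_i$ converges to a limit in $[(1-\eps/4)D_\tau,D_\tau]$. At most $k_t$ bids exceed $h$.
\end{claim}
\begin{proof}
In the small case every stage is the auction $a$ itself, with truncated bids. In the large case, write
\[\textstyle D_\tau=D_h+\sum_{g\text{ with bid in }[\tau,h)}n_g.\]
We define the target $D'_\tau$ by multiplying each term by the $\Lambda_i$ of its class, using the class of level $h$ for $D_h$.

A group of class $i$ that bids below $h$ has total multiplicity at most $\Lambda_in_g$, so dummies can fill the difference. The groups that bid at least $h$, together with the probes, have total multiplicity at most $(1-\eps)\Lambda_H(k+1+D_h)+o(k_t)$. If level $h$ has class $H$, this is less than $\Lambda_H(k+D_h)=k_t+D'_h$. Otherwise $D_h+1<\eps k$, and it is less than $k_t$. So dummies can fill the difference here too.

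No term of $D_\tau$ has a higher class than the level $\tau$. If the level has class $i\ge1$, the terms of lower class sum to at most $\Gamma(D_\tau+1)/s^2\le\eps D_\tau/4$. This proves the first two statements. Finally, at most $k$ bids of $a$ exceed $h$, so at most $(1-\eps)k_t+o(k_t)$ bids do so at stage $t$.
\end{proof}

Only probes and far bidders bid above block $\sigma$, and their multiplicities are $o(k_t)$. The base bidders of the first two kinds come from at most $\Gamma k_0$ buyers, so the SDP gives a joint distribution of their labels and $\pi$. Let each probe and dummy copy the label of the sample that her frame came from. Call the resulting distribution of labels $\mu$.

Given the samples, Fact~\ref{fact:fit} shows that with probability at least $1-\eps$ some distribution $\mu'\ge(1-\eps)\mu$ fits the frames. This completes the test $T$. If there is no such $\mu'$, we set $\val(T)=0$; the function $\upay_T$ is still defined. Since $T$ is independent of the variables $\xi_I$, Lemma~\ref{lem:scheme} gives
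\begin{equation}\label{eq:test}
\E\upay_T(F)\ge\alpha\E\val(T).
\end{equation}

At a level $\tau\le h$, we call a group contained in $\B_{a,\tau}$ \emph{heavy}, \emph{matched}, or \emph{light} if its class is respectively higher than, equal to, or lower than that of the level. A group with bid in $[\tau,h)$ has $n_g\le D_\tau$. Hence every heavy group bids at least $h$, and so has probes.

\subsection{A Lower Bound for the Value of the Test}
\begin{lemma}\label{lem:val}
$k\E\val(T)\ge(1-O(\eps))\Big(\int_0^hV_{a,\tau}\,d\tau+\sum_{b\text{ top}}\E u_{a,b}(\rho_b)\Big)-O(\eps)kh$.
\end{lemma}
\begin{proof}
At the cost of a factor $(1-\eps)^2$, we may draw the labels from $\mu$. Above $h$ we have $W_\tau=P_\tau$. Each top bidder appears with expected multiplicity at least $(1-\eps-o(1))k_t/k$, and the entries above $h$ that she clears lie in block $\sigma$. This gives the second term. Ignoring the levels below $\eps h$ costs at most $\eps kh$.

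Now fix $\tau\in[\eps h,h]$. We first reveal $\pi$. We then reveal the samples and their SDP reserves $r_b$ in $s$ rounds, with one sample from each sampled group per round. The local distributions agree under restriction, so~\eqref{eq:c1} and~\eqref{eq:c2} apply in each round, with $\omega$ being what was revealed before it. If $b$ clears $r_b$ in $a$, then she clears $\rho_b$ in the test. Dummies always clear.

\emph{Case $\pi\ge\tau$.} By~\eqref{eq:c1}, a sample from a heavy group fails with probability at most $D_\tau/n_g<1/s^2$. So with probability at least $1-\Gamma/s\ge1-\eps$, all such samples clear. Their labels are then at most $c_g$, and the probes of the heavy groups clear too.

If the level has class $0$, then~\eqref{eq:c1}, with $S$ the set of class-$0$ bidders, shows that at most $D_\tau=D'_\tau$ of those in $\B_{a,\tau}$ fail.

If the level has class $i\ge1$, then the light groups and the remaining probes have total multiplicity $o(\Lambda_i)$. Let $Y_j$ be the sum of $n_g$ over the matched groups whose $j$-th sample fails $r_b$. Then $0\le Y_j\le2\Gamma KD_\tau$, and by~\eqref{eq:c1} the conditional mean of $Y_j$ is at most $D_\tau$. By Chebyshev's inequality for martingales, the average of the $Y_j$ is at most $(1+\eps/2)D_\tau$, except with probability $16\Gamma^2K^2/(s\eps^2)\le\eps$. The number of failing copies is then at most $(1-\eps/2)\Lambda_iD_\tau+o(\Lambda_i)<D'_\tau$.

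In either situation, with probability $1-O(\eps)$ we have $W_\tau=k_t$ for all large $t$.

\emph{Case $\pi<\tau$.} In the large case, let $Y$ be the sum of $n_g/s$ over the top samples that cover $\tau$ under $r_b$. It is an average over the $s$ rounds of terms in $[0,2k/\eps^2]$, whose conditional means are at most $k$ by~\eqref{eq:c2}. So $(1-\eps)Y\le k$, except with probability $4/(s\eps^6)\le\eps^3$. In the small case, let $Y$ count the bidders who cover $\tau$ under $r_b$; then~\eqref{eq:c2} gives $Y\le k$. At most $\Gamma k/s^2\le\eps k$ bidders are not top. Thus in both cases
\[\textstyle\E\big[\one[\pi<\tau]\min((1-\eps)Y,k)\big]\ge\sum_b\Pr[\pi<\tau,\ b\text{ covers }\tau]-O(\eps)k.\]
A top bidder who covers $\tau$ under $r_b$ also covers it in the test, unless $\rho_b<\tau$. By~\eqref{eq:list}, this exception costs at most $(2k/\eps^2)(2/L)=\eps k$ in expectation.

Together, the two cases give $k\E[\liminf_tW_\tau/k_t]\ge V_{a,\tau}-O(\eps)k$. Integrating over $\tau$ and applying Fatou's lemma completes the proof.
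\end{proof}

\subsection{Revenue of the Rounded Vector}
\begin{lemma}\label{lem:pay}
$k\E\upay_T(F)\le\E\Low_a(\rout)+\sum_{b\text{ top}}\E u_{a,b}(r_b^\circ)+O(\sqrt\eps)kh$.
\end{lemma}
\begin{proof}
We use the truncated bids in $a$ as well, which can only decrease the right-hand side. Above $h$ the payoff is linear, and only top bidders contribute in the limit. A sample $b$ has the same distribution of reserves as $r_b^\circ$. So these levels contribute at most the second term.

Fix $\tau\le h$. Let $\mathcal E$ be the event that every probe of every heavy group fails with probability zero under $F$, and that moreover:
\begin{itemize}
\item if the level has class $0$, at most $D_\tau$ members of matched groups fail under $r^\circ$;
\item otherwise, $(1-\eps)\sum(n_g/s)\Pr_F[\text{the sample fails}]\le D_\tau$, where the sum is over all matched samples.
\end{itemize}
In the small case, let $p=P_\tau(r^\circ)$. In the large case, let $p=\sum(n_g/s)\Pr_F[\text{the sample covers }\tau]$, where the sum is over all top samples.

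Suppose the copies draw their reserves from policies $F'\to F$ as $t\to\infty$. If a heavy probe fails with positive probability under $F$, then far more than $D'_\tau$ copies fail, with probability tending to one. The second part of $\mathcal E$ is likewise necessary for $Q_\tau>k_t$, by Claim~\ref{claim:D} and the law of large numbers. In the large case, $kP_\tau/k_t\to(1-\eps)p$ in probability, because the dummies cover no level under $F$. Hence level $\tau$ contributes at most
\begin{equation}\label{eq:level}
\E\max\big(k\cdot\one[\mathcal E],\ \min(p,k)\big)
\end{equation}
to $k\E\upay_T(F)$. We show in three steps that~\eqref{eq:level} is at most $\E W_\tau(\rout)+O(\sqrt\eps)k$.

\emph{From samples to groups.} Condition on all $\xi_I$ and all $G_b$, and take a group of class at least $1$, so that $n_g\ge s$. Compare the fraction of its members who fail under $r^\circ$ with the average failure probability of its samples under $F$. Both are averages of at least $s$ independent variables in $[0,1]$, and they have the same mean. The same is true for covering $\tau$. By Chebyshev's inequality, with probability at least $1-\eps$ all these pairs of averages differ by at most $\eps/(\Gamma K)$.

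When this happens, $P_\tau(r^\circ)\ge p-\eps k$. The matched groups have at most $\Gamma K(D_\tau+1)$ members in the large case, and the light groups have at most $\eps(D_\tau+1)$. So, in both cases, $\mathcal E$ then implies that at most $D_\tau+4\eps(D_\tau+1)$ members of matched and light groups fail under $r^\circ$.

\emph{The cap.} Condition on $\xi_\emptyset$ and the samples, and suppose that a heavy group has $c_g<c^\circ$. Then $c_g$ is not safe, so some shape exceeds its $c_g$-th entry with probability more than $\delta$. The $s'$ probes of this shape have disjoint supports, so they are independent given the Gaussian matrix that they share. By Fact~\ref{fact:probe}, the probability that all of them fail with probability zero under $F$ is at most $\eps/\Gamma$. Hence, outside an event of probability $\eps+\delta$, the event $\mathcal E$ implies $\tilde c\le c_g$ for every heavy group. In that case \emph{all} members of heavy groups clear under $r'$.

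In both the small and the large case, the matched and light groups have at most $\Gamma k_0(D_\tau+1)$ members. By~\eqref{eq:change} and Markov's inequality, at most $\eps(D_\tau+1)$ of them have $r_b'\ne r_b^\circ$, except with probability $3\eps$. Let $X$ be the number of members of $\B_{a,\tau}$ who fail under $r'$. We have shown that, outside an event of probability $O(\eps)$,
\[\mathcal E\quad\text{implies}\quad X\le D_\tau+5\eps(D_\tau+1).\]
Also, passing from $r^\circ$ to $r'$ changes $P_\tau$ by at most $3\delta\cdot2k/\eps^2\le\eps k$ in expectation.

\emph{The resets.} Step 6 lowers $\min(P_\tau,k)$ by at most $\sqrt\eps\,k$ in expectation, and it creates no new failures. Suppose that $D_\tau<X\le D_\tau+5\eps(D_\tau+1)$. Then $X\ge D_\tau+1\ge1/(5\eps)$, and resetting $5\eps X$ of the failing bidders suffices for $Q_\tau>k$. The number of them who are reset is binomial, with mean $\sqrt\eps X\ge\max(10\eps X,\,1/(5\sqrt\eps))$. By Chebyshev's inequality, it is too small with probability at most $20\sqrt\eps$.

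This proves the bound on~\eqref{eq:level}. Integrating over $\tau\le h$ gives the lemma.
\end{proof}

To prove Lemma~\ref{lem:good}, combine~\eqref{eq:test} with Lemmas~\ref{lem:val} and~\ref{lem:pay}. Then add the inequality of Lemma~\ref{lem:single} for each of the at most $\eps k$ bidders who are not top.\qed

\section{Proof of Lemma~\ref{lem:scheme}}\label{sec:scheme}
We first find one policy that is good on average over finitely many tests.
\begin{claim}\label{claim:finite}
For any finitely many tests and weights $w_T\ge0$, some policy $F$ satisfies $\sum_Tw_T\upay_T(F)\ge\alpha\sum_Tw_T\val(T)$.
\end{claim}
\begin{proof}
We build a weighted $k_t$-unit dataset. Let $\sigma_1<\dots<\sigma_p$ be all blocks that occur in the tests. For a large $Z$, give $(\sigma_j,i)$ the real value $Z^j(1+\eps)^i$. Create $n'$ buyers of each type that occurs. For a test $T$ with block $\sigma_j$, include its stage-$t$ auction once for every injective assignment of the copies to buyers of the right types. These auctions share the weight $w_T/(k_tZ^j)$ equally.

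Let $f=o(k_t)$ be the number of bids above block $\sigma_j$ in such an auction. For any symbolic reserves, its revenue divided by $k_tZ^j$ is at least its local revenue. The excess is at most $(1+\eps)^M(1/Z+Z^pf/k_t)$. This is $o(1)$ if $Z$ tends to infinity slowly enough with $t$.

Take a unit vector $v_0$ orthogonal to $\mathbb R^d$. For a buyer with frame $U$, give label $x$ the vector $(v_0+U\chi(x))/L$, adding the vectors of labels with equal list entries. The labels $x,y$ of buyers with frames $U,U'$ have inner product $(1+\chi(x)^\top U^\top U'\chi(y))/L^2$. This is their joint probability under any distribution that fits the frames. So the distributions of the tests give a solution of the basic SDP with value at least $\sum_Tw_T\val(T)-o(1)$.

By the definition of $\alpha$, some reserves, which we may take to be bids, earn at least $\alpha$ times this value. Let $F^t_\theta$ be their empirical distribution among the buyers of type $\theta$, and choose it arbitrarily for types that do not occur. If $n'$ is large enough given $t$, sampling buyers with or without replacement differs by $o(1)$. Hence $\sum_Tw_T\pay_{T,t}(F^t)\ge\alpha\sum_Tw_T\val(T)-o(1)$. Any limit point of $(F^t)$ proves the claim.
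\end{proof}

Let $\mathcal K$ be the set of distributions on policies that satisfy $\E\upay_T(F)\ge\alpha\val(T)$ for all tests. Each of these conditions is closed in the weak topology, by upper semicontinuity. By Claim~\ref{claim:finite} and Sion's minimax theorem~\cite{Sion58}, any finitely many of them can be met together. So $\mathcal K$ is compact and nonempty.

The order-preserving bijections of $\mathbb Q$ act on policies by renaming blocks. The action is continuous, since each coordinate of a policy involves finitely many blocks. It maps tests to tests of the same value, so it preserves $\mathcal K$. By Fact~\ref{fact:pestov}, some distribution in $\mathcal K$ is invariant. Draw $F$ from it.

We next move all reserves into the supports. Let $\theta$ have support $J$, and let $\sigma\notin J$. Some renaming fixes $J$ and moves $\sigma$ to a larger $\sigma'$. By invariance,
\[\E F_\theta(\sigma,0)=\E F_\theta(\sigma',0)\ge\E F_\theta(\sigma,M).\]
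So almost surely no $F_\theta$ has mass in any single block outside its support.

Define $F^\downarrow_\theta$ by moving all mass outside $J\times[M]$ down to the top price of the preceding block of $J$, or to $0$ if there is none. Formally, $F^\downarrow_\theta(\sigma,i)=F_\theta(\sigma,i)$ if $\sigma\in J$ and $i<M$. Otherwise it equals $F_\theta(\sigma^+,0)$, where $\sigma^+$ is the first block of $J$ above $\sigma$, or $1$ if there is none. The map $F\mapsto F^\downarrow$ is continuous and commutes with renaming.

This change keeps every clearing bidder clear. It stops a bidder from covering a level only if her reserve lies in the block of the test and this block is outside her support. Along $F'\to F$ the probability of that tends to zero, and there are only $O(k_t)$ bidders. So $\upay_T(F^\downarrow)\ge\upay_T(F)$ by~\eqref{eq:W}.

Finally, let $X_J$ record $F^\downarrow_\theta$ for all types with support $J$, with blocks named by their ranks in $J$. By invariance and Fact~\ref{fact:kal}, the array $(X_J)_{J\subset\mathbb N}$ has the same distribution as $\big(f((\xi_I)_{I\subseteq J})\big)_J$ for a measurable $f$. Any finite subset of $\mathbb Q$ can be renamed into $\mathbb N$, so the same holds for the array over $\mathbb Q$. Thus $F^\downarrow$ is distributed as a scheme.\qed

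\section{Upper Bounds for Every Algorithm}
We first show that Theorem~\ref{thm:main} is optimal, and then bound $\alpha^\star$ from above.

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture. For every $k$ and $\eps>0$, it is NP-hard to approximate the $k$-unit problem within $\alpha_k+\eps$. Hence it is NP-hard to approximate the general problem within $\alpha^\star+\eps$.
\end{theorem}
\begin{proof}
We use the following theorem of Raghavendra~\cite{Rag08}. Fix a finite family of payoff functions over a finite alphabet, with values in $[0,1]$. Suppose that some instance of total weight one has basic SDP value at least $c$ and optimum at most $c'$. Then, for every $\gamma>0$, it is Unique-Games-hard to distinguish instances of this family with optimum at least $c-\gamma$ from those with optimum at most $c'+\gamma$. The reduction adds independent noise to each query. So constraints with a repeated variable have arbitrarily small weight, and may be dropped.

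Take a $k$-unit dataset and an SDP solution whose ratio is below $\alpha_k+\eps/2$. Let the alphabet consist of its bids and prices, and let the payoffs be the functions $\Rev_a$, scaled into $[0,1]$. An instance of this family is a weighted dataset whose buyers are the variables. The two optima agree, since optimal reserves can be taken to be bids. Taking $\gamma$ small proves the first statement. The second follows by choosing $k$ with $\alpha_k$ close to $\alpha^\star$.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $\limsup_{k\to\infty}\alpha_k\le3/4$. In particular, $\alpha^\star\le3/4$.
\end{theorem}
\begin{proof}
It suffices to show that $\alpha=\inf_t\alpha_{k_t}\le3/4$ whenever $k_t\to\infty$. Apply Lemma~\ref{lem:scheme} with $L=9$, $M=1$, a small $\eps$, and a large $d$, and measure revenue in units of $1+\eps$.

Consider lists with four \emph{low} entries in one block and five \emph{high} entries in a later block. Let $X$ be the probability, given $\xi_\emptyset$, that such a buyer with a noisy frame of a standard Gaussian matrix draws a reserve other than her high price. We use three random tests, whose frames come from Fact~\ref{fact:fit}. In the last two, the supports are disjoint, and everyone bids $(\sigma,1)$ for a block $\sigma$ strictly between the low and the high blocks. No level is then covered under the scheme.
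\begin{enumerate}
\item Take one base bidder of multiplicity $k_t$ who bids her high price. This gives $1-\E X\ge5\alpha/9$.
\item Take many base bidders with a common label, whose multiplicities tend to infinity and sum to $k_t+1$. The expected value is at least $4/9-O(\eps)$. The payoff is zero unless all of them clear with probability one. By Fact~\ref{fact:probe} with $\delta=\gamma=\eps$, we get $\Pr[X\ge1-\eps]\ge4\alpha/9-O(\eps)$.
\item Take ten base bidders of multiplicity one, and a dummy of multiplicity $k_t-3$ with an independent label. With probability $2/27$ all ten are low, and otherwise a uniformly random four of them are. Given this, their labels are independent and uniform among the low or the high entries. One bidder is low with probability $\frac2{27}+\frac{25}{27}\cdot\frac25=\frac49$. Two are both low with probability $\frac2{27}+\frac{25}{27}\cdot\frac2{15}=\frac{16}{81}$. So the labels are pairwise independent, and the Gaussian matrices are independent. The expected value is $1-O(\eps)$. Hence $\E S(X)\ge\alpha-O(\eps)$, where $S(x)=\Pr[\Bin(10,x)\ge4]$.
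\end{enumerate}

We claim that $S(x)\le5x/3$. Since $S'(x)=840x^3(1-x)^6$, the function $S$ is convex on $[0,1/3]$ and concave on $[1/3,1]$. On the second interval, the tangent at $1/2$ gives $S(x)\le\frac1{128}+\frac{105}{64}x\le\frac53x$. On the first, the claim then follows from convexity and $S(0)=0$.

Consequently $x\ge\frac35S(x)+\frac25\one[x\ge1-\eps]-\eps$ on $[0,1]$. Taking expectations,
\[1-\tfrac59\alpha\ \ge\ \E X\ \ge\ \tfrac35\alpha+\tfrac8{45}\alpha-O(\eps)\ =\ \tfrac79\alpha-O(\eps).\]
Letting $\eps\to0$ gives $\alpha\le3/4$.
\end{proof}

\section{An Explicit LP Rounding}\label{sec:lp}
This section is independent of Sections~\ref{sec:alg}--\ref{sec:scheme}.
\begin{theorem}\label{thm:lp}
For every $k\ge2$, the polynomial-time algorithm below has approximation factor at least $\max\big(0.65,\ 0.682(1-1/k)\big)$. The same quantity is a lower bound for $\alpha_k$ for every $k\ge1$.
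\end{theorem}

\subsection{The Linear Program and Its Rounding}
The LP has a distribution $x_b$ on $\res$ for each buyer. For an auction $a$ and a level $\tau\le h_a$, write $l_b=\Pr_{x_b}[r_b<\tau]$ and $c_b=\Pr_{x_b}[r_b\le\beta_{a,b}]$. The pair $(a,\tau)$ has its own nonnegative variables $y$ and $z_b,p_b$ for $b\in\B_{a,\tau}$, subject to
\[z_b\le y,\qquad\sum_bz_b\ge(k+1)y,\qquad p_b\le c_b-l_b,\qquad z_b+p_b\le c_b,\qquad\sum_bp_b\le k(1-y).\]
Only levels in $\res$ need variables, since nothing changes between them. We maximize
\[\sum_b\E_{x_b}u_b(r_b)+\sum_a\int_0^{h_a}\Big(ky+\sum_bp_b\Big)d\tau.\]
Given a solution of the basic SDP, round its prices up into $\res$, or down to $\max\res$ if they are larger. Then set $y=\Pr[Q_\tau>k]$, $z_b=\Pr[Q_\tau>k,\ b\text{ clears}]$, and $p_b=\Pr[Q_\tau\le k,\ b\text{ covers }\tau]$. This shows that the LP optimum is at least the value of the basic SDP, and hence at least $\opt$.

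The rounding has two parameters $\lambda,\kappa\in(0,1)$.
\begin{enumerate}
\item With probability $\lambda$, use \emph{correlated reserves}. Draw $t$ and $U$ independently and uniformly from $(0,1]$, and let $q=\min(1,\kappa/U)$. Each buyer independently \emph{keeps} the $t$-quantile of $x_b$ with probability $q$, and gets reserve $0$ otherwise.
\item With probability $1-\lambda$, use \emph{independent reserves}: draw each $r_b$ independently from $x_b$.
\end{enumerate}
Let $\bar q=\E q=\kappa(1+\ln(1/\kappa))$. The rounding earns at least a fraction $\lambda\bar q+1-\lambda$ of the first sum in the objective.

\subsection{Revenue at One Level}
Fix $a$ and $\tau\le h_a$. Let $D=D_\tau$, let $N=D+k+1$, and let $Y=y+\sum_bp_b/k\le1$. We compare $\E W_\tau/k$ with $Y$. Let $t^*$ be the largest $t\in[0,1]$ with $\sum_b\min(c_b,t)\ge(k+1)t$. The constraints on $z_b$ give $t^*\ge y$.

\begin{claim}\label{claim:split}
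Suppose that $Y>t^*$, and let $e_b=(c_b-\max(l_b,t^*))^+$. Then at most $k$ buyers have $c_b>t^*$. Moreover, $Y=t^*+Y_1+Y_2$ for some $Y_1,Y_2\ge0$ with
\[\textstyle kY_1\le\sum_be_b,\qquad kY_2\le t^*,\qquad\sum_bp_b/k\ge Y_1+(k+1)Y_2.\]
\end{claim}
\begin{proof}
Since $t^*<1$ is maximal, at most $k$ buyers have $c_b>t^*$, and $\sum_b\min(c_b,t^*)=(k+1)t^*$. We have $z_b+p_b\le\min(c_b,t^*)+e_b$. Indeed, if $l_b\le t^*$ the right-hand side is $c_b$, and otherwise $z_b\le t^*$ and $p_b\le e_b$. Summing over $b$ gives $kY\le kt^*+\sum_be_b+(t^*-y)$. So we can choose $Y_1,Y_2$ with $kY_1\le\sum_be_b$ and $kY_2\le t^*-y$. Then $\sum_bp_b/k=(t^*-y)+Y_1+Y_2\ge Y_1+(k+1)Y_2$.
\end{proof}

Let $\kappa_0=0$, $\kappa_1=\kappa-\kappa^2/2$, and $\kappa_D=\kappa$ for $D\ge2$. Let $\psi=\Pr[\Bin(N,q)\le D]$, where $q$ is random, and let $\gamma=\gamma_{k,N}$ be as in Fact~\ref{fact:gap}.

\begin{lemma}\label{lem:corr}
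The correlated reserves give $\E W_\tau/k\ge(1-\kappa)t^*$. If $Y>t^*$, they give
\[\E W_\tau/k\ge(1-\kappa)t^*+\big(\bar q+(1-\bar q)\psi\big)Y_1+\big(k(\kappa-\kappa_D)+\psi\big)Y_2,\]
and the independent reserves give $\E W_\tau/k\ge\max\big(Y_1,\ \gamma(Y_1+(k+1)Y_2)\big)$.
\end{lemma}
\begin{proof}
Let $X(t)=|\{b:c_b<t\}|$. Given $t$ and $q$, the number of failing bidders is $\Bin(X(t),q)$. We have
\[\textstyle\int_0^{t^*}X(t)\,dt=Nt^*-\sum_b\min(c_b,t^*)\le Dt^*.\]
For $D\ge1$, Fact~\ref{fact:thin} gives $\Pr[\Bin(X,q)>D]\le\kappa_DX/D$. When $D=1$, this uses the bound $1-(1-\kappa)^X\le\kappa_1X$ for $X\ge2$. For $D=0$ we have $X(t)=0$ on $(0,t^*)$. So the range $t\le t^*$ contributes at least $(1-\kappa_D)t^*$.

Now suppose that $Y>t^*$, and take $t>t^*$. Let $P(t)=|\{b:l_b<t\le c_b\}|\le k$. Given $q$, at most $D$ bidders fail with probability at least $\psi(q)=\Pr[\Bin(N,q)\le D\mid q]$. Independently of this, each of the $P(t)$ bidders covers $\tau$ with probability $q$. Since $\psi(q)$ decreases in $q$,
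\[\E[W_\tau/k\mid t]\ge\E\big[\psi(q)+(1-\psi(q))\,qP(t)/k\big]\ge\psi+(1-\psi)\,\bar qP(t)/k.\]
The second bound follows from $\int_{t^*}^1P(t)\,dt=\sum_be_b\ge kY_1$, together with $1-t^*\ge Y_1+Y_2$ and $t^*\ge kY_2$.

Under independent reserves, $b$ covers $\tau$ with probability $c_b-l_b\ge\max(e_b,p_b)$. Counting only the at most $k$ buyers with $e_b>0$ gives the bound $Y_1$. Fact~\ref{fact:gap} gives the bound $\gamma\sum_bp_b/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
By Lemma~\ref{lem:corr}, the rounding earns at least the following fraction of the LP optimum:
\[\min\Big\{\lambda(1-\kappa),\ \ \lambda\bar q+1-\lambda,\ \ \lambda\big(\bar q+(1-\bar q)\psi\big)+(1-\lambda)\gamma,\ \ \lambda\big(k(\kappa-\kappa_D)+\psi\big)+(1-\lambda)(k+1)\gamma\Big\},\]
where the minimum is also over $D\ge0$. We make three choices of parameters.

For any $k\ge2$, take $\kappa=0.318$ and $\lambda=1-1/k$. Then $\bar q>0.682$, so the first three terms are at least $0.682(1-1/k)$. The fourth is at least $\gamma>0.729$.

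For $k\ge7$, take $\kappa=5/18$ and $\lambda=0.9$. Then $\bar q>0.633$ and $\gamma>0.85$. The four terms are at least $0.65$, $0.669$, $0.654$, and $0.68$.

For $2\le k\le6$, take $\kappa=1/4$ and $\lambda=13/15$, so that $0.5965<\bar q<0.5966$. The first two terms are at least $0.65$. So are the other two, provided that
\[0.403\,\psi\ge\tfrac2{13}(1-\gamma)\qquad\text{and}\qquad\Phi:=k(\kappa-\kappa_D)+\psi+\tfrac2{13}(k+1)\gamma\ge\tfrac34.\]
For fixed $k$, the quantity $\psi$ increases with $D$, since it is the probability that at least $k+1$ of the $N$ bidders are reset to zero. By Fact~\ref{fact:thin}, it equals $(3/4)^N$ for $D=1$, and $(3/4)^N(1+N/6)$ for $D=2$. For $k=2$ and $D=0$ it equals $\int_{1/4}^1\frac{(1-q)^3}{4q^2}\,dq>0.155$. Also $\gamma_{2,4}=13/16$. This gives Table~\ref{tab}, and both conditions hold in every row.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|c|c|}\hline
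$k$&$D$&$k(\kappa-\kappa_D)$&$\psi$&$\gamma$&$\Phi$\\\hline\hline
$2$&$0$&0.5&0.155&0.729&0.99\\\hline
$2$&$1$&0.0625&0.316&0.8125&0.753\\\hline
$2$&$\ge2$&0&0.435&0.729&0.77\\\hline
$3$&$1$&0.093&0.237&0.775&0.80\\\hline
$3$&$\ge2$&0&0.355&0.775&0.83\\\hline
$4$&$\ge1$&0&0.177&0.775&0.77\\\hline
$5,6$&$\ge1$&0&0.1&0.775&0.81\\\hline
\end{tabular}
\caption{Lower bounds for $\kappa=1/4$.}\label{tab}
\end{table}

The case $D=0$ and $3\le k\le6$ remains. Here we use the bound $Y_1$ for the independent reserves. The coefficients of $Y_1$ and $Y_2$ are then at least $\lambda\bar q+1-\lambda$ and $\lambda k/4$, and both are at least $0.65$.

Finally, let $k=1$. The algorithm of~\cite{DGP19} earns a $0.684$ fraction of an LP whose variables describe the two highest clearing bidders of each auction and their reserves. Every solution of the basic SDP induces a solution of that LP with at least the same value. Hence $\alpha_1\ge0.684$.
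\end{proof}

\section{Proof of Lemma~\ref{lem:pre}}\label{sec:omitted}
First, round all positive bids down to powers of $1+\eps$. If the optimal reserves are rounded in the same way, the new $W_{\tau/(1+\eps)}$ is at least the old $W_\tau$.

Second, keep only the $2k/\eps^2$ highest bids of each auction. To bound the loss, reset each optimal reserve to zero independently with probability $\eps$. At a level where no bidder was removed, $W_\tau$ shrinks by a factor of at most $1-\eps$ in expectation. At any other level, $2k/\eps^2$ bidders remain. By Chebyshev's inequality, more than $k$ of them are reset with probability at least $1-2\eps$, and then $W_\tau=k$.

Third, remove the bids below $\eps h_a$. This affects only levels below $\eps h_a$, so by~\eqref{eq:two} it costs at most $\eps\,\opt$.\qed

\section{Useful Facts}
\begin{fact}\label{fact:fit}
Fix $\eps$, $L$ and $N$, and let $d$ be large enough. Let $\mu$ be any distribution on $[L]^N$ with uniform marginals. Let the $d$ rows of $(G_1,\dots,G_N)$ be independent centered Gaussians with the covariance of $(\chi(\ell_1),\dots,\chi(\ell_N))$ under $\mu$. Let $U_j$ be a noisy frame of $G_j$. With probability at least $1-\eps$, some distribution $\mu'\ge(1-\eps)\mu$ fits $U_1,\dots,U_N$.
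\end{fact}
\begin{proof}
Let $\tilde G_j=(\sqrt{1-\eps}\,G_j+\sqrt\eps\,G_j')/\sqrt d$ and $C_{ij}=\E_\mu\chi(\ell_i)\chi(\ell_j)^\top$. As $d\to\infty$, Chebyshev's inequality gives $\tilde G_j^\top\tilde G_j\to I$, and $\tilde G_i^\top\tilde G_j\to(1-\eps)C_{ij}$ for $i\ne j$. The convergence is in probability and uniform in $\mu$. So $U_j-\tilde G_j\to0$, and $\Delta_{ij}=U_i^\top U_j-(1-\eps)C_{ij}\to0$ for $i\ne j$. Put
\[\textstyle\mu'(\ell)=(1-\eps)\mu(\ell)+L^{-N}\big(\eps+\sum_{i<j}\chi(\ell_i)^\top\Delta_{ij}\chi(\ell_j)\big).\]
This has total mass one, uniform marginals, and the required covariances. Its second term is nonnegative once all $\Delta_{ij}$ are small.
\end{proof}

\begin{fact}\label{fact:probe}
For all $\eps,\delta,\gamma\in(0,1)$ there is an $s'$ such that the following holds in every dimension. Let $G,G_1',\dots,G_{s'}'$ be independent standard Gaussians, and let $\varphi$ take values in $[0,1]$ with $\E\varphi(G)\ge\delta$. Then $\E\prod_j\big(1-\varphi(\sqrt{1-\eps}\,G+\sqrt\eps\,G_j')\big)\le\gamma$.
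\end{fact}
\begin{proof}
Let $\bar\varphi(G)=\E[\varphi(\sqrt{1-\eps}\,G+\sqrt\eps\,G_1')\mid G]$ and $p=1-\sqrt{1-\eps}$. Borell's reverse hypercontractive inequality~\cite{Bor82,MOS13} states that $\E[f\bar\varphi]\ge\|f\|_p\|\varphi\|_p$ for all $f\ge0$. Here $\|\varphi\|_p\ge\delta^{1/p}$. Take $\delta'=(\gamma\delta/2)^{1/p}$ and $f=\one[\bar\varphi\le\delta']$. This gives $\Pr[\bar\varphi\le\delta']\le\gamma/2$. So the expectation in question, which equals $\E(1-\bar\varphi)^{s'}$, is at most $\gamma/2+(1-\delta')^{s'}$.
\end{proof}

The next identity is the one behind priority sampling~\cite{DLT07}.
\begin{fact}\label{fact:thin}
Let $q=\min(1,\kappa/U)$ with $U$ uniform on $(0,1]$. For integers $X>D\ge1$,
\[\Pr[\Bin(X,q)>D]=\E\min(\Bin(X,\kappa),D)/D.\]
\end{fact}
\begin{proof}
Take $X$ independent uniform variables, and let $Z$ be the $(D+1)$-th smallest. The left-hand side is $\Pr[Z<q]=\E\min(1,\kappa/Z)$. Given $Z$, the $D$ smaller variables are uniform on $[0,Z]$, so on average $D\min(1,\kappa/Z)$ of them lie below $\kappa$. This count is distributed as $\min(\Bin(X,\kappa),D)$.
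\end{proof}

We quote the last three facts from the literature.

\begin{fact}[\cite{Hoe56,Yan11}]\label{fact:gap}
Let $P$ be a sum of $N>k$ independent Bernoulli variables with $\E P\le k$. Then $\E\min(P,k)\ge\gamma_{k,N}\E P$, where
\[\gamma_{k,N}=\E\min(\Bin(N,k/N),k)/k\ \ge\ 1-k^ke^{-k}/k!.\]
The last expression increases with $k$. It exceeds $0.729$, $0.775$, and $0.85$ at $k=2$, $3$, and $7$, respectively.
\end{fact}

\begin{fact}[Pestov~\cite{Pes98}]\label{fact:pestov}
Give the group of order-preserving bijections of $\mathbb Q$ the topology of pointwise convergence, with $\mathbb Q$ discrete. Every continuous action of this group on a nonempty compact Hausdorff space has a fixed point.
\end{fact}

\begin{fact}[Kallenberg~{\cite[Chapter 7]{Kal05}}]\label{fact:kal}
Let $(X_J)$ be a random array with values in a standard Borel space, indexed by the finite subsets of $\mathbb N$. Suppose that $(X_{g(J)})$ has the same distribution as $(X_J)$ for every strictly increasing $g:\mathbb N\to\mathbb N$. Then there is a measurable $f$ such that $(X_J)$ has the same distribution as $\big(f((\xi_I)_{I\subseteq J})\big)_J$. Here the $\xi_I$ are independent and uniform on $[0,1]$, and the subsets of $J$ are indexed by the ranks of their elements in $J$.
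\end{fact}

\end{document}
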